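\documentclass{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{definition}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PI}{\mathfrak{p}}
\newcommand{\QI}{\mathfrak{q}}
\newcommand{\MI}{\mathfrak{m}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}
\title{Reduction of local uniformization to the existence of a disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that local uniformization over an arbitrary field, in the stable form which allows extra variables, is equivalent to the following statement in one variable: through every real valuation which is neither discrete nor Abhyankar there passes a non-trivial analytic disc, defined over the completed field itself. Nothing is assumed about the defect, the value group or the residue field. The same statement implies stable local uniformization in mixed characteristic. In dimension four we prove unconditionally that a valuation which has a disc admits stable local uniformization. We do not prove that discs always exist.
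\end{abstract}
\maketitle

\section{Introduction}

Local uniformization was proved by Zariski \cite{Zar} for function fields of characteristic zero. In positive and mixed characteristic it is known up to dimension three, by work which begins with Abhyankar \cite{Ab} and ends with Cossart and Piltant \cite{CP}. In higher dimension it holds for Abhyankar valuations of function fields, by Knaf and Kuhlmann \cite{KK1} and Cutkosky \cite{Cut}. Perry and Schreieder \cite{PS} have recently reported on resolution in characteristic large with respect to the dimension.

One can weaken the problem by allowing a finite extension of the function field, as in \cite{Dej}, \cite{KK2} and \cite{Tem}. Another possibility is to keep the valuation ring and to ask whether it is a filtered colimit of regular rings. This is known for perfect valuation rings \cite{AD}, and \cite{Pop} treats the analogous question for complete intersections. This weaker form is enough for several applications. One of them is hypothesis (R4) of \cite{ADF}, which says that a large field is existentially closed in every extension having a rational place (see also \cite{KK3}).

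Novacoski and Spivakovsky \cite{NS} reduced local uniformization to valuations of rank one; see also \cite{Tem2}. In rank one, the inductions on the dimension in \cite{SS} and \cite{CM} assume that no defect appears. Here we give an inductive step which allows defect. Its input is a single disc, and over a field this input is necessary as well as sufficient.

Throughout, $\Lambda$ is a field or a discrete valuation ring of characteristic zero, and its residue field $k$ has characteristic $p>0$. Let $V$ be a valuation ring which is a $\Lambda$-algebra. A \textbf{chart} in $V$ is a regular local $\Lambda$-algebra $S$, essentially of finite type, with a local $\Lambda$-homomorphism $S\to V$. Let $A\subseteq V$ be a finitely generated $\Lambda$-subalgebra and $Z\subset A\setminus\{0\}$ a finite set. A \textbf{chart for} $(A,Z)$ is a chart with a factorization $A\to S\to V$ of the inclusion, such that the elements of $Z$ become monomials, up to units, in a regular system of parameters of $S$. We say that $V$ admits \textbf{stable local uniformization} over $\Lambda$, or is \textbf{uniformizable}, if every pair $(A,Z)$ has a chart. If $S$ were required to be birational to $A$, this would be the weak embedded local uniformization of \cite{NS}.

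By a \textbf{real valued function field} we mean a finitely generated extension $K$ of $Quot(\Lambda)$ with a non-archimedean absolute value whose valuation ring $K^\circ$ dominates $\Lambda$. Write $\widetilde K$ for its residue field and $\widehat K$ for its completion. Its \textbf{dimension}
\[
d(K)=\dim\Lambda+\trdeg(K/Quot(\Lambda))-\trdeg(\widetilde K/k)
\]
is the dimension of the local ring at the center on every sufficiently large model. An \textbf{Abhyankar basis} $(x,y)$ consists of elements $x_i\in K^\circ$ whose absolute values form a basis of $|K^\times|\otimes\Q$, and units $y_j$ whose residues form a transcendence basis of $\widetilde K/k$. We write $\|\cdot\|$ for the Gauss norm of the Tate algebra $\widehat K\langle z\rangle$.

\begin{Def}\label{disc}
A \textbf{disc} for $K$ is a ring homomorphism $\vp:A\to\widehat K\langle z\rangle$, where $A\subseteq K^\circ$ is a finitely generated $\Lambda$-algebra with quotient field $K$, such that:
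\begin{description}
\item[(D1)] $\vp(f)(0)=f$ for all $f\in A$;
\item[(D2)] $\|\vp(h)-h\|<|h|$ for the members $h$ of some Abhyankar basis contained in $A$; moreover $\sup_{a\in k}\|\vp(a)-a\|<1$ if $\Lambda=k$, and $\vp$ is $\Lambda$-linear otherwise;
\item[(D3)] $\|\vp(f)\|>|f|$ for some $f\in A$.
\end{description}
\end{Def}

The ring $A$ may be arbitrarily singular, and one such ring is enough.

\begin{Teo}\label{Teo_1}
Assume that all real valued function fields of dimension less than $n$ admit stable local uniformization over $\Lambda$. Then so does every real valued function field of dimension $n$ which has a disc.
\end{Teo}

For $n=4$ the assumption is a theorem. This gives the following result, which holds for every $p$ and includes arithmetic fourfolds.

\begin{Cor}\label{Cor_1}
A real valued function field $K$ of dimension four which has a disc admits stable local uniformization. In particular, $K$ admits it in each of the following cases:
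\begin{description}
\item[(a)] $K$ is a finite, tamely ramified extension of a field $L_0(t)$, where $\Lambda\subseteq L_0$, the element $t$ is transcendental over $L_0$, and $L_0$ contains an Abhyankar basis of $K$;
\item[(b)] some $\Lambda$-derivation of $K$ is not continuous.
\end{description}
\end{Cor}

When $\Lambda=k$, a disc is allowed to move the constants slightly. This is what makes the criterion necessary over imperfect fields.

\begin{Teo}\label{Teo_2}
For any field $k$ of characteristic $p$ the following are equivalent:
\begin{description}
\item[(i)] every real valued function field over $k$ which is neither discrete nor Abhyankar has a disc;
\item[(ii)] every valuation ring containing $k$ admits stable local uniformization over $k$.
\end{description}
If they hold and $k$ is large, then $k$ satisfies (R4).
\end{Teo}

Discs need only be constructed in equal characteristic.

\begin{Teo}\label{Teo_3}
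Let $\Lambda$ be a discrete valuation ring of characteristic zero whose residue field $k$ satisfies (i). Then every valuation ring which is a $\Lambda$-algebra admits stable local uniformization over $\Lambda$.
\end{Teo}

Our aim was to prove (i), and we have not achieved this. Thus local uniformization in general is not settled here, even in its stable form.

\section{Preliminaries}

We use \cite{Mat} for commutative algebra and \cite{BGR} for non-archimedean analysis. We call a valued field uniformizable if its valuation ring is.

\subsection{Charts}

A tuple in a regular local ring is \textbf{regular} if it is part of a regular system of parameters. A \textbf{presentation} in $V$ is the localization $P$ of a polynomial ring $\Lambda[T]$ at the center of a $\Lambda$-homomorphism $\ev:\Lambda[T]\to V$. We \textbf{enlarge} $P$ by adding variables, with prescribed images in $V$, and we keep the letter $P$. An enlargement is flat with regular closed fiber, so regular tuples remain regular. The charts in $V$ are the rings $P/(G)$ with $G$ regular and $\ev G=0$.

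\begin{Lema}\label{basic}
\begin{description}
\item[(1)] Let $V$ be uniformizable and $P$ a presentation. Take finite sets $\Phi\subset\ker\ev$ and $Z\subset P\setminus\ker\ev$, and a regular tuple $G_0$ in $\ker\ev$. After enlarging $P$, there is a regular tuple $G\supseteq G_0$ in $\ker\ev$ such that $\Phi\subset(G)$ and the elements of $Z$ are monomials in $P/(G)$.
\item[(2)] A chart $S$ for $(A,Z)$ is a localization of a finitely generated $A$-algebra $S_0$, all of whose local rings are regular and make the elements of $Z$ monomials.
\item[(3)] Let $x$ be a regular tuple in a chart $S$, with non-zero images in $V$. Let $\mathcal M$ be a finite set of Laurent monomials in $x$ with images in $V$. There is a chart $S'\supseteq S\cup\mathcal M$, birational to $S$, with a regular tuple $x'$ of Laurent monomials in $x$, such that every $x_i$ is a monomial in $x'$ up to a unit.
\end{description}
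\end{Lema}

\begin{proof}
For (1), apply the definition to the image of $\Lambda[T]$ and write the chart as a quotient of an enlargement of $P$. Its kernel is generated by a regular tuple, which can be chosen to contain $G_0$. Part (2) holds because regularity and normal crossings are open conditions over the excellent ring $\Lambda$. Part (3) is the principalization of the ideals $(x^\alpha,x^\beta)$ by blowing up pairs of coordinates, that is, Perron's algorithm (see \cite{Zar} and \cite{Spi}).
\end{proof}

The next result shows that uniformizability can be read off modulo any one non-zero non-unit. The proof combines N\'eron's blowing ups with a Jacobian argument in the style of \cite{Elk}.

\begin{Prop}\label{trunc}
Let $V\supseteq\Lambda$ be a valuation ring of rank one.
\begin{description}
\item[(1)] If $V$ is discrete, then it is uniformizable.
\item[(2)] Let $V'$ be a uniformizable valuation ring over $\Lambda$. If $V/\varpi V\cong V'/\varpi'V'$ as $\Lambda$-algebras, for some non-zero non-units $\varpi$ and $\varpi'$, then $V$ is uniformizable.
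\end{description}
\end{Prop}

\begin{proof}
We first prove (2) when $V$ is not discrete. Write $\varpi=\varpi_1\varpi_2$ with $\varpi_i\in\MI_V$. Our presentations will contain variables $w_i\mapsto\varpi_i$, and we put $w=w_1w_2\in\MI_P^2$. We claim:
\begin{quote}
$(*)$ Let $\Phi,Z\subset P$ be finite, with $\ev\Phi\subset\varpi V$ and $\ev Z\cap\varpi V=\emptyset$. After enlarging $P$, there is a regular tuple $(x,H)$ such that $\ev H\subset\varpi V$, $\Phi\subset(H,w)$, and the elements of $Z$ are monomials in $x$ modulo $(H)$.
\end{quote}
This assertion involves only the composite $P\to V/\varpi V$. Let $\varpi'_i\in V'$ correspond to $\varpi_i$. The annihilator of $\varpi_1$ in $V/\varpi V$ is generated by $\varpi_2$, so $\varpi'_1\varpi'_2V'=\varpi'V'$. Hence it suffices to prove $(*)$ for $V'$. There we add a variable $Y_f\mapsto\ev f/\ev w$ for each $f\in\Phi$, and apply Lemma \ref{basic} (1) to the elements $f-wY_f$.

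Now take a pair $(A,Z)$ in $V$. Factor each element of $Z$ into divisors of $\varpi_1$ and enlarge $A$. We may then assume that $\varpi_1,\varpi_2\in A$ and that each element of $Z$ divides $\varpi_1$ in $A$. Write $A=\Lambda[T]/\PI$, with $w_1,w_2$ among the variables. By the Jacobian criterion \cite[\S30]{Mat}, there are $F=(F_1,\ldots,F_s)$ in $\PI$, derivations $D_1,\ldots,D_s$ of $\Lambda[T]$, and $d\notin\PI$ such that
\begin{equation}\label{jac}
d\,\PI\subseteq(F),\qquad J:=\det(D_iF_j)\notin\PI .
\end{equation}
Since $V$ has rank one, we can add a variable $U$ with $\ev(JU)=\varpi^N$ for some $N$. Let $\Phi_0=\{F_1,\ldots,F_s,JU-w^N\}$.

For every $M\geq1$ we can enlarge $P$ and find a regular tuple $(x,G)$ such that
\begin{equation}\label{approx}
\ev G=0,\qquad\Phi_0\subset(G)+w^M\ker\ev,
\end{equation}
and the elements of $Z$ are monomials in $x$ modulo $(G,w)$. Indeed, (\ref{approx}) holds for $M=0$ with $G$ empty. Suppose that it holds for $M$. Apply $(*)$ to the set consisting of $G$ and of the finitely many $E\in\ker\ev$ which occur in (\ref{approx}). Add variables $Y\mapsto\ev H/\varpi$ and put $H'=H-wY$. Since $w\in\MI_P^2$, we can complete $G$ by members of $H'$ to a regular tuple $G'$ which has the same span as $H$ modulo $\MI_P^2$. Then $(x,G')$ is regular and $(G',w)=(H,w)$. So each $E$ is congruent modulo $(G')$ to some $wE_1$, and $\ev E_1=0$ because $V$ is a domain. This gives (\ref{approx}) for $M+1$.

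Take $M=2N+2$ and write $F=CG+w^ME$, with a matrix $C$ and a column $E$ in $\ker\ev$. Let $I$ be the ideal of the $s\times s$ minors of $C$. Applying the $D_i$, extended to $P$, we find $J\in I+(G,w^{M-1})$. Hence $w^N\in I+(G,w^{M-1})$, and therefore
\[
w^N=a+b\cdot G\qquad\text{for some }a\in I.
\]
By Cramer's rule, $aE=CE'$ for a column $E'$ in $\ker\ev$. Add a variable $\lambda\mapsto1$ and put
\[
S=P\big/\big(G+\lambda w^{M-N}E',\ \ 1-\lambda-\lambda^2w^{M-2N}\,b\cdot E'\big).
\]
The relations are congruent to $(G,1-\lambda)$ modulo $w$. So $S$ is a chart, $x$ is regular in $S$, and $G\subset wS$. In $S$ we have
\[
F=w^{M-N}(w^N-\lambda a)E=w^M\big(1-\lambda-\lambda^2w^{M-2N}\,b\cdot E'\big)E=0 .
\]
Since $S$ is a domain, (\ref{jac}) shows that $\PI S=0$. Thus $A$ maps to $S$. Each $f\in Z$ is a monomial modulo $w$, and $w\in f\MI_S$. So $f$ is a monomial in $S$.

For (1), let $w$ be a single variable which maps to a uniformizer $\varpi$. We obtain (\ref{approx}), with $(G,w)$ regular, as follows. Complete $(G,w)$ to a regular system of parameters $(G,H,w)$ of $P$, add $Y\mapsto\ev H/\varpi$, and put $G'=(G,H-wY)$. Then $(G',w)$ is regular and generates an ideal containing the previous maximal ideal, hence every $E$. The construction above now gives a chart in which $w$ is a regular parameter. If $A$ contains the units $(f/\varpi^{\operatorname{ord}f})^{\pm1}$ for $f\in Z$, the elements of $Z$ are monomials in $w$.
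\end{proof}

\subsection{Decomposition of a valuation}

We need the stable analogue of the main results of \cite{NS}. The division by powers of a monomial in the proof is taken from that paper.

\begin{Lema}\label{comp}
Let $\QI$ be a prime ideal of $V$ such that $V/\QI$ is uniformizable. If a pair $(A,Z)$ in $V$ has a chart in $V_\QI$, then it has a chart in $V$.
\end{Lema}

\begin{proof}
Write $A=\Lambda[T]/\PI$. Write the images of the generators of the given chart as quotients of elements of $V$ by elements of $V\setminus\QI$. This gives a presentation $P\supset\Lambda[T]$ in $V$ with the following data, where $\mathfrak P=\ev^{-1}(\QI)$. There is a tuple $(F,X)$ in $\mathfrak P$ which is regular in $P_{\mathfrak P}$, and $\ev F=0$. There are $d,e_f\notin\mathfrak P$ such that $d\,\PI\subseteq(F)$ and $df\equiv e_fX^{\gamma_f}$ modulo $(F)$ for $f\in Z$.

Apply Lemma \ref{basic} (1) to $V/\QI$, lifting the images of the new variables to $V$. We obtain $(F,X)=CH$, with $H\subset\mathfrak P$ regular in $P$. Since $(F,X)$ is regular in $P_{\mathfrak P}$, some maximal minor of $C$ is not in $\mathfrak P$. Let $\Delta$ be a maximal minor whose image in $V/\QI$ divides the images of the others. Apply the lemma again. We obtain a regular tuple $(y,H')$, with $H\subseteq H'\subset\mathfrak P$ and $y_i\notin\mathfrak P$. Modulo $(H')$, the elements $\Delta,d,e_f$ are monomials in $y$, and $\Delta$ divides all maximal minors.

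Let $\mu=\prod y_i$. Add variables $Y\mapsto\ev H'/\ev\mu^M$, whose images lie in $\QI$, and put $Q=P/(H'-\mu^MY)$. This is a chart in which $(y,Y)$ is regular. For large $M$, the two properties which held modulo $(H')$ hold in $Q$. By Cramer's rule, $C=C_0\cdot(1\ \,C_1)$ over $Q$, after reordering the columns, with $\det C_0=\pm\Delta$. Hence $(F,X)=\mu^MC_0G$, where $(y,G)$ is regular.

Finally add variables $X'\mapsto\ev X/\ev\mu^{M'}$, with $M'$ large, and put
\[
S=Q\big/\big(G-\mu^{M'-M}C_0^{-1}(0,X')\big).
\]
This is a chart in which $(y,X')$ is regular, $F=0$ and $X=\mu^{M'}X'$. Hence $\PI S=0$. Each $f\in Z$ divides a monomial in $S$, so it is a monomial.
\end{proof}

\begin{Cor}\label{gauss}
Let $K$ be a real valued field which is not discrete, and let $K(g)$ carry the Gauss norm of radius $r\in|K^\times|$. If a pair $(A,Z)$ in $K^\circ$ has a chart in $K(g)^\circ$, then it has a chart in $K^\circ$.
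\end{Cor}

\begin{proof}
We may assume that $r=1$. Let $W\subset K(g)^\circ$ be the valuation ring obtained by composing with the order of vanishing at $\widetilde g=0$. By Proposition \ref{trunc} (1), applied over $k$, and Lemma \ref{comp}, the pair has a chart in $W$. Let $S_0$ be as in Lemma \ref{basic} (2). If $h\in W$, then $|h(a)|\leq1$ for all $a\in K$ with $|a|<1$ sufficiently close to $1$. So the substitution $g\mapsto a$ gives an $A$-homomorphism $S_0\to K^\circ$. We localize at its center.
\end{proof}

\subsection{Simple extensions}

The following Proposition replaces the monomialization of key polynomials. We move the valuation by a generic translation, uniformize it there, and translate back.

\begin{Prop}\label{ruled}
Make the assumption of Theorem \ref{Teo_1}. Let $L=L_0(t)$ and $L_0$ be real valued function fields such that $d(L_0)<n$ and $|L^\times|/|L_0^\times|$ is a torsion group. Then $L$ is uniformizable.
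\end{Prop}

\begin{proof}
We may assume that $L$ is not discrete and that $d(L)=n$. Then $t$ is transcendental and $\widetilde L/\widetilde L_0$ is algebraic. Extend the absolute value to an algebraic closure of $L$. The distance $r_0$ from $t$ to $\overline{L}_0$ is not attained, because $\overline L_0(t)/\overline L_0$ is immediate.

Take a pair $(A,Z)$. Write the non-zero generators of $A$ and the elements of $Z$ as quotients of polynomials $f_1,\ldots,f_m\in L_0[t]$. Choose $r\in|L^\times|$ larger than $r_0$ and smaller than the distance from $t$ to every root of the $f_i$. Adjoin to $L$ successively Gauss variables $s,\lambda,g$ of radii $1,r,1$, and put
\[
L'=L(s,\lambda),\qquad t'=t+\lambda g,\qquad L''=L_0(s,\lambda,t')\subset L'(g).
\]
If $e\in\overline L_0$ and $|t-e|<r$, then $(t'-e)/\lambda$ has residue $\widetilde g$. So each of $s,\lambda,t'$ increases the transcendence degree of the residue field, and $d(L'')=d(L_0)<n$.

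Let $\partial^{(j)}$ denote the Hasse derivatives. The roots of $f_i$ are at distance greater than $r$ from $t'$. Therefore
\[
c_{ij}=\lambda^j\,(\partial^{(j)}f_i)(t')/f_i(t')\qquad(j\geq1)
\]
has absolute value less than $1$. By assumption, there is a chart $S$ in $L''^\circ$ which contains $s$ and the $c_{ij}$, and in which the $f_i(t')$ are Laurent monomials up to units. We take it to be a chart for an algebra $A''$ with quotient field $L''$. Let $S_0$ be as in Lemma \ref{basic} (2).

Substitute $g\mapsto a=s^l$. The residues of the $s^l$ are distinct. So, for all but finitely many $l$, this maps $S_0$ to $L'^\circ$ and the $c_{ij}$ to the maximal ideal. Let $S'$ be the resulting chart in $L'^\circ$, and $\mathfrak n$ the kernel of $S'\to L'^\circ$. On $A''$ the substitution is induced by the isomorphism $L''\to L'$ which sends $t'$ to $t+\lambda a$. Hence $L''\subseteq S'_{\mathfrak n}$.

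Embed $L$ in $S'_{\mathfrak n}$ over $L_0$ by $t\mapsto t'-\lambda a$. The composite $L\to L'$ is the inclusion. The image of $f_i(t)$ is
\[
f_i(t'-\lambda a)=f_i(t')\Big(1+\sum_{j\geq1}(-a)^jc_{ij}\Big),
\]
and the second factor is a unit of $S'$. So the generators of $A$ and the elements of $Z$ are Laurent monomials up to units. By Lemma \ref{basic} (3), the pair $(A,Z)$ has a chart in $L'^\circ$. We conclude by applying Corollary \ref{gauss} twice.
\end{proof}

\subsection{Discs}

Let $K$ be a real valued function field which is not discrete. For $0<r\leq1$, write $\|\cdot\|_r$ for the Gauss norm of radius $r$. Let $\mathcal A_r$ and $\mathcal K_r$ be the completions of $K[z]$ and $K(z)$ for this norm.

\begin{Lema}\label{constant}
Let $\vp$ satisfy (D1) and (D2), and suppose that $\|\vp(f)\|_r=|f|$ for all $f\in A$. Then $\vp$ extends to a homomorphism $\widehat K\to\mathcal A_r$, and $\|\vp(f)-f\|_r<|f|$ for all $f\in\widehat K^\times$.
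\end{Lema}

\begin{proof}
We use the following remark. Let $Q$ be a polynomial over $K$ of Gauss norm $1$, and let $v\in\mathcal A_r$ satisfy $\|v\|_r\leq1$ and $\|Q(v)\|_r<1$. Then $\|v-v(0)\|_r<1$. Indeed, factor $Q$ over an algebraically closed field. Since the norm is multiplicative, $\|v-\alpha\|_r<1$ for some root $\alpha$.

Let $(x,y)$ be the basis in (D2) and take $0\neq f\in A$. Some $u=f^m/x^\gamma$, with $m\geq1$, has absolute value $1$. There is a polynomial $Q$ over $\Lambda[y]$, of norm $1$, with $|Q(u)|<1$. The $\vp(x_i)$ are invertible, so $\vp$ is an isometry on $A[1/x]$. It moves the coefficients of $Q$ by less than $1$. Hence $\|Q(\vp(u))\|_r<1$, and the remark gives $\|\vp(u)-u\|_r<1$. Thus $\|(\vp(f)/f)^m-1\|_r<1$. The remark, applied to $X^m-1$, gives $\|\vp(f)/f-1\|_r<1$. In particular $\vp(f)$ is invertible, and the assertions extend to $K$ and to $\widehat K$.
\end{proof}

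The \textbf{critical radius} $r_0$ of a disc is the largest $r\geq0$ such that $\|\vp(f)\|_r=|f|$ for all $f\in A$. By (D3), $r_0<1$.

We now introduce coordinates. Write $A=\Lambda[T]/\PI$, let $\xi_j\neq0$ be the image of $T_j$, and choose $F$, $d$ and $J$ as in (\ref{jac}). Suppose that $\Lambda=k$. Fix a $p$-basis of $k$ and finitely many members $b_1,\ldots,b_m$ of it. There is a unique homomorphism $k\to k[[\delta_1,\ldots,\delta_m]]$ which is the identity modulo $(\delta)$, sends $b_i$ to $b_i+\delta_i$, and fixes the rest of the $p$-basis. Applying it to the coefficients of $G\in k[T]$ gives a series $G(\delta,T)$. If $\Lambda\neq k$, we take $m=0$.

We may assume that $J$ is a minor of the Jacobian matrix of $F(\delta,T)$ at $\delta=0$. The coordinates which occur in this minor are called \textbf{bound}, and the others \textbf{free}. Let $u(z)$ be a solution of $F=0$ in $\widehat K\langle z\rangle$ with $u(0)=(0,\xi)$, whose $\delta$-part has norm less than $1$. Then $G\mapsto G(u)$ is a homomorphism on $A$ satisfying (D1), because $d(u)\neq0$. We call it \textbf{polynomial} if the free coordinates of $u$ lie in $K[z]$.

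Every $a\in k$ can be written, for every power $q$ of $p$, as a finite sum
\begin{equation}\label{pbasis}
a=\sum a_\alpha^q\,b^\alpha,
\end{equation}
where $a_\alpha\in k$ and the $b^\alpha$ are monomials in the $p$-basis. Suppose that two homomorphisms from $k$ to the unit ball of a normed ring differ by at most $\theta<1$, and agree on the members of the $p$-basis which occur in (\ref{pbasis}). Then their values at $a$ differ by at most $\theta^q$.

\begin{Lema}\label{poly}
If $K$ has a disc, then it has a polynomial disc with $\|\vp(\xi_j)\|\leq1$ for all $j$.
\end{Lema}

\begin{proof}
Rescale $z$ so as to restrict $\vp$ to a radius in $|K^\times|$ slightly larger than $r_0$. It remains a disc. By Lemma \ref{constant}, or by (D1) if $r_0=0$, we may then assume that $\|\vp(h)-h\|<|h|$ for $h=J(\xi)$ and for $h=\xi_j$.

Put $u=(\vp(b_i)-b_i,\vp(\xi))$. By (\ref{pbasis}), if we take enough $b_i$, then $G(u)$ is as close as we wish to $\vp(G(\xi))$ for any finitely many given $G$. Thus $F(u)$ is arbitrarily small, and $J(u)$ is invertible with inverse of norm $|J(\xi)|^{-1}$. Replace the free coordinates of $u$ by very close elements of $K[z]$ with the same constant terms. Correct the bound coordinates by Hensel's lemma; this does not change $u(0)$. Conditions (D2) and (D3) now involve finitely many strict inequalities, so they persist.
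\end{proof}

We also need a fact about bounded algebraic power series, which is close to results of Dwork and Robba \cite{DR}. Let $\mathcal B_r$ be the ring of series $\tau=\sum\tau_iz^i\in\widehat K[[z]]$ with $\|\tau\|_r=\sup|\tau_i|r^i<\infty$. This norm is multiplicative, being a limit of Gauss norms. So the completed quotient field of $\mathcal B_r$ is a valued extension of $\mathcal K_r$.

\begin{Lema}\label{bounded}
Let $\tau\in\mathcal B_r$ be algebraic over $\mathcal K_r$, and suppose that $\mu=\limsup|\tau_i|r^i$ is positive. Then $|\tau_i|r^i\leq\mu$ for all large $i$.
\end{Lema}

\begin{proof}
We may replace $\widehat K$ by a complete algebraically closed field $C$ and assume that $r=1$. The completed Gauss field $\mathcal C$ of $C(z)$ is stable \cite[5.3.2 and 3.6.2]{BGR}. So $\mathcal C(\tau)$ has an orthogonal basis over $\mathcal C$, and the distance from $\tau$ to $\mathcal C$ is attained. The truncations of $\tau$ show that this distance is at most $\mu$. As $\mu>0$, there is a rational function within $\mu$ of $\tau$. Write it as $a/b$, where $a\in C\langle z\rangle$ and $b\in C^\circ[z]$ is monic. Then $\|b\tau-a\|\leq\mu$. So almost all coefficients of $b\tau$ have absolute value at most $\mu$.

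If the conclusion fails, there are arbitrarily large $i$ with $|\tau_i|>\mu$ and $|\tau_i|>|\tau_j|$ for all $j>i$. For such an $i$, the coefficient of $z^{i+\deg b}$ in $b\tau$ has absolute value $|\tau_i|$. This is a contradiction.
\end{proof}

A disc is injective by (D1), so it defines an embedding $\vp:K\to\mathcal K_r$ for every $r$. The main point of the paper is that this embedding can be inverted slightly beyond the critical radius.

\begin{Prop}\label{dense}
Let $\vp$ be a disc as in Lemma \ref{poly}. For all $r>r_0$ sufficiently close to $r_0$, the field $\vp(K)(z)$ is dense in $\mathcal K_r$.
\end{Prop}

\begin{proof}
Let $\mathcal K'_r$ be the closure of $\vp(K)(z)$. Write $u(z)=(\delta(z),\vp(\xi))$ and put
\[
u'=(-\delta(z),\xi).
\]
For $G\in\Lambda[T]$, let $G'(\delta,T)$ be the series obtained by applying $\vp$ to the coefficients of $G(\delta,T)$. Then
\begin{equation}\label{back}
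G'(u')=G(\xi).
\end{equation}
This is clear on the variables $T$, and on $\Lambda$ if $\Lambda\neq k$. On $k$, the two sides are homomorphisms which differ by at most $\max\|\delta_i(z)\|<1$ and agree on the $p$-basis. So they are equal, by (\ref{pbasis}). In view of (\ref{back}), it is enough to show that the coordinates of $u'$ lie in $\mathcal K'_r$.

For each free coordinate write $u_j(z)-u_j(0)=D(\xi)^{-1}\sum_{i\geq1}W_{ij}(\xi)z^i$, with $D,W_{ij}\in\Lambda[T]$. Put $c_j=0$ if $j$ is a $\delta$-coordinate, and $c_j=\vp(\xi_j)$ if it is a $T$-coordinate. In both cases $c_j-u'_j=u_j(z)-u_j(0)$. So $u'$ solves the square system
\begin{equation}\label{system}
F'(U)=0,\qquad D'(U)\,(c_j-U_j)=\sum_{i\geq1}W'_{ij}(U)z^i\quad(j\text{ free}).
\end{equation}
Its coefficients lie in the valuation ring of $\mathcal K'_r$. Its Jacobian determinant at $u'$ lies in $K[z]$ and has constant term $\pm J(\xi)D(\xi)^e$, where $e$ is the number of free coordinates. So the norm of this determinant is at least $c=|J(\xi)D(\xi)^e|>0$, for every $r$.

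This has two consequences. First, $u'$ is a point at which the affinoid space over $\mathcal K'_r$ defined by (\ref{system}) in a closed polydisc is \'etale. So the coordinates of $u'$ are algebraic over $\mathcal K'_r$. Second, by Hensel's lemma, they lie in $\mathcal K'_r$ as soon as
\begin{equation}\label{close}
\|u'-u''\|_r<c^2\quad\text{for some tuple }u''\text{ in }\vp(K)[z].
\end{equation}
If $r_0=0$, then (\ref{close}) holds for small $r$ with $u''=(0,\vp(\xi))$. Suppose that $r_0>0$. For a fixed $u''$, the left side of (\ref{close}) is continuous in $r$. So it suffices to prove (\ref{close}) for $r=r_0$. We work with this radius from now on.

By Lemma \ref{constant}, the formula $\Phi(\sum h_iz^i)=\sum\vp(h_i)z^i$ defines a ring endomorphism of $\mathcal B_r$. The operator $\Phi-1$ has norm at most $1$ and increases the order in $z$. Therefore $\Phi$ is an isometric automorphism. The same lemma gives $\Phi(\mathcal A_r)\subseteq\mathcal A_r$ and
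\begin{equation}\label{strict}
\|\Phi(h)-h\|_r<\|h\|_r\qquad\text{for }0\neq h\in\mathcal A_r .
\end{equation}

Let $\tau=\Phi^{-1}(u'_j)$. Since $\Phi(\mathcal K_r)=\mathcal K'_r$, the series $\tau$ is algebraic over $\mathcal K_r$. Suppose that $\mu=\limsup|\tau_i|r^i>0$. For any $l$, write $\tau=\tau_{<l}+\tau_{\geq l}$ and put
\[
h=\Phi(\tau_{\geq l})=u'_j-\Phi(\tau_{<l})\in\mathcal A_r.
\]
By (\ref{strict}),
\[
\mu\leq\|\tau_{\geq l}-h\|_r=\|h-\Phi(h)\|_r<\|h\|_r=\|\tau_{\geq l}\|_r .
\]
This contradicts Lemma \ref{bounded}. Hence $\tau\in\mathcal A_r$. So $u'_j=\Phi(\tau)$ is a limit of elements of $\vp(K)[z]$, which proves (\ref{close}).
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{Teo_1}}

Let $K$ have dimension $n$ and a disc. By Proposition \ref{trunc} (1), we may assume that $K$ is not discrete. Take $\vp$ as in Lemma \ref{poly}, and choose $r\in|K^\times|$ as in Proposition \ref{dense}. Put $L_0=\vp(K)$ and $L=L_0(z)$, with the absolute value of $\mathcal K_r$. These are real valued function fields over $\vp(\Lambda)\cong\Lambda$.

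Let $(x,y)$ be the basis in (D2). We have $|L^\times|=|K^\times|$ and $\|\vp(x_i)\|_r=|x_i|$. So $|L^\times|/|L_0^\times|$ is a torsion group. Since $r>r_0$, there is $f\in A$ with $\|\vp(f)\|_r>|f|$. Some $v=\vp(f^m/x^\gamma)$, with $m\geq1$, has norm $1$. It lies in $\mathcal A_r$ and its constant term has absolute value less than $1$. So its residue is a non-constant polynomial over $\widetilde K$. The $\vp(y_j)$ have the same residues as the $y_j$. Therefore
\[
\trdeg(\widetilde L_0/k)>\trdeg(\widetilde K/k),\qquad\text{that is,}\qquad d(L_0)<n.
\]
By Proposition \ref{ruled}, the field $L$ is uniformizable over $\vp(\Lambda)$.

Both $L$ and $K(z)$ are dense in $\mathcal K_r$. Choose $\varpi\in K$ and $\varpi'\in L$ of the same absolute value, with $\sup_{a\in\Lambda}\|\vp(a)-a\|<|\varpi|<1$. Then
\[
K(z)^\circ/\varpi\;=\;\mathcal K_r^\circ/\varpi\;=\;L^\circ/\varpi',
\]
and the two $\Lambda$-algebra structures on this ring agree. By Proposition \ref{trunc} (2), the field $K(z)$ is uniformizable over $\Lambda$. By Corollary \ref{gauss}, so is $K$. \qed

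\subsection{Proof of Corollary \ref{Cor_1}}

Quasi-excellent domains of dimension at most three admit resolution of singularities \cite{CP}. Divisors on regular excellent schemes of dimension at most three admit embedded resolution \cite{CJS}. So the assumption of Theorem \ref{Teo_1} holds for $n=4$. It remains to construct discs in cases (a) and (b), and we may assume that $K$ is not discrete.

In case (a), let $r_0$ be the distance from $t$ to $\overline L_0$. It is not attained. The translation $t\mapsto t+z$ extends uniquely to $\vp:K\to K[[z]]$ satisfying (D1). Every non-zero $h\in L_0(t)$ satisfies $\|\vp(h)-h\|_r<|h|$ for some $r>r_0$. The field $K$ is contained in an extension of $L_0(t)$ generated by two kinds of elements. One is a root of a monic polynomial over $L_0(t)^\circ$ at which the derivative is a unit. The others are roots, of order prime to $p$, of elements of $L_0(t)$. By Hensel's lemma, the expansions of these generators converge on some radius greater than $r_0$. So the same is true of every element of $K$.

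Take $A$ containing an Abhyankar basis from $L_0$, and take $r>r_0$ in $|K^\times|$ on which $\vp(A)$ converges. Some polynomial over $L_0$ has a root at distance less than $r$ from $t$. This gives (D3), and rescaling $z$ gives a disc.

In case (b), use the coordinates of \S2.4 for any $A$ containing an Abhyankar basis. The given derivation is a $K$-linear combination of the partial derivatives $\partial_j$ with respect to the free coordinates. So $|\partial_jf|/|f|$ is unbounded on $A\setminus\{0\}$ for some $j$. Move the coordinate $j$ by $\varepsilon z$, fix the other free coordinates, and solve for the bound ones by Hensel's lemma. For small $\varepsilon\in K^\times$, the resulting $\vp$ satisfies (D1) and (D2). It satisfies (D3) because $\|\vp(f)\|\geq|\varepsilon\,\partial_jf|$. \qed

\subsection{Proof of Theorem \ref{Teo_2}}

Assume (i). We use Cutkosky's theorem \cite{Cut}. It says that, for an Abhyankar valuation of a function field over any field, every model is dominated by a regular one in which finitely many given elements are monomials. Discrete valuations are covered by Proposition \ref{trunc} (1). Theorem \ref{Teo_1} and induction on the dimension now show that every real valued function field is uniformizable. Hence so is every valuation ring of rank one containing $k$. In general, a pair $(A,Z)$ lies in a valuation ring of finite rank, and (ii) follows from Lemma \ref{comp} by induction on the rank.

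Assume (ii), and let $K$ be neither discrete nor Abhyankar. Choose $A$ with quotient field $K$ which contains an Abhyankar basis $(x,y)$ and the $y_j^{-1}$. Choose a chart $S$ in which the $x_i$ are monomials in a regular tuple $x'$ with non-zero images. Apply Lemma \ref{basic} (3) to generators of the group of Laurent monomials of absolute value $1$, and to their inverses. We may then assume that the $|x'_i|$ are multiplicatively independent.

Complete $x'$ to a regular system of parameters $(x',t)$ and choose a coefficient field $\kappa$ of $\widehat S$. The chart extends to $\widehat S=\kappa[[x',t]]\to\widehat K^\circ$. Define $\vp$ by composing this map with the substitution $t\mapsto(1-z)t$. Choose $r\in|K^\times|$ with $r>1$ and $\theta:=r\max|t_i|<1$. On the disc of radius $r$, every $h\in S$ satisfies $\|\vp(h)-h\|_r\leq\theta$, and $\vp(x')=x'$. So (D1) and (D2) hold, after rescaling $z$.

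Suppose that (D3) fails. By Lemma \ref{constant}, the value of $\vp(f)$ at $z=1$ has absolute value $|f|$, for all $f\in A$. Thus $K$ embeds isometrically over $k$ in the quotient field of $S/(t)$, endowed with the monomial valuation in $x'$. This is an Abhyankar function field over $k$. By Abhyankar's inequality, so is each of its subfields containing $k$. This contradicts the choice of $K$, and (i) follows.

Finally, let $K/k$ be a function field with a rational place, and take a chart $S$ for an algebra with quotient field $K$. The residue field of $S$ is $k$. So $S$ is the local ring of a smooth rational point of a variety whose function field contains $K$. If $k$ is large, the rational points of this variety are Zariski dense. Hence $k$ is existentially closed in $K$. \qed

\subsection{Proof of Theorem \ref{Teo_3}}

Valuation rings containing $k$ are uniformizable by Theorem \ref{Teo_2}. Those containing $Quot(\Lambda)$ are uniformizable by \cite{Hir}. By Lemma \ref{comp} and Proposition \ref{trunc} (1), it remains to treat a non-discrete valuation ring $V$ of rank one dominating $\Lambda$. Let $\pi$ be a uniformizer of $\Lambda$. As in \cite{JK}, we pass to the rank one part of an ultrapower and compare it with a ring of characteristic $p$.

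Let $V^*$ be an ultrapower of $V$ for a non-principal ultrafilter on $\mathbb N$. Put
\[
\QI_0=\bigcap_m\pi^mV^*,\qquad\QI_1=\sqrt{\pi V^*},\qquad N=(V^*/\QI_0)_{\QI_1}.
\]
By $\aleph_1$-saturation, $N$ is spherically complete with value group $\mathbb R$. A sequence in $\MI_V$ whose absolute values tend to $1$ defines a unit of $N$ whose residue is transcendental over $k$. We can therefore choose $\varpi\in N$ such that $U=\pi/\varpi^2$ is a unit with transcendental residue. The localization $\Lambda'$ of $\Lambda[U,\varpi]$ at the center of $N$ is a discrete valuation ring with uniformizer $\varpi$. With $k'=k(U)$, we have $\Lambda'/\pi\cong k'[w]/(w^2)$ as $k$-algebras. The ring $N/\varpi^2$ is flat over this algebra.

Put $\overline N=N/\varpi$. The cotangent complex of an extension of valuation rings is concentrated in degree zero when the smaller quotient field is perfect \cite[Theorem 6.5.8]{GR}. By flat base change,
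\[
\mathbb L_{\overline N/k'}\simeq\Omega_{N/\Lambda'}\otimes^{\mathbf L}_N\overline N,
\]
and this complex has no homology in degree $2$. The ring $\overline N$ is injective as a module over itself. Indeed, a homomorphism from an ideal to $\overline N$ is a multiplication on each principal subideal. The possible multipliers form a nest of balls, and this nest has a common point. It follows that
\[
\operatorname{Ext}^2_{\overline N}(\mathbb L_{\overline N/k'},\overline N)=0 .
\]
This group contains the obstruction to extending a flat deformation of $\overline N$ from $k'[w]/(w^m)$ to $k'[w]/(w^{m+1})$ \cite[III.2]{Ill}. Passing to the limit, we obtain a $w$-adically complete $k'[w]$-algebra $N^\flat$, without $w$-torsion, such that $N^\flat/w^2\cong N/\varpi^2$.

The ring $N^\flat$ is a valuation ring. Indeed, every non-zero element has the form $w^mh$ with $h\notin wN^\flat$. Such an $h$ divides $w$ modulo $w^2$, so it divides $w$. Thus $N^\flat$ is a domain. Of two such elements $h$, one divides the other modulo $w^2$, and hence exactly.

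Since $N^\flat$ contains $k$, it is uniformizable. By Proposition \ref{trunc} (2), so is $N$. The ring $V^*/\QI_1$ contains $k$ and the ring $V^*_{\QI_0}$ contains $Quot(\Lambda)$. So $V^*$ is uniformizable, by Lemma \ref{comp}.

Take a pair $(A,Z)$ in $V$, a chart for it in $V^*$, and $S_0$ as in Lemma \ref{basic} (2). By \L o\'s's theorem there is an $A$-homomorphism $S_0\to V$. The localization of $S_0$ at its center is the required chart. \qed

\end{document}
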